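\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*)}

\newcommand{\nF}{n\mathrm{Fold}}
\newcommand{\wF}{\omega\mathrm{Fold}}
\newcommand{\nC}{n\mathrm{Cat}}
\newcommand{\wC}{\omega\mathrm{Cat}}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bfH}{\mathbf H}
\newcommand{\cv}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\sO}{\mathsf O}
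\newcommand{\sA}{\mathsf A}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Opl}{\mathrm{Oplax}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\id}{\mathrm{id}}

\title{$n$Cat-inspired and canonical model structures for $n$-fold categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1\le n\le\omega$, we construct a model structure on the category of strict $n$-fold categories which is right-induced from copies of the folk model structure on $n$-categories. The globular embedding is both left and right Quillen and homotopically fully faithful, and the folk model structure is both left- and right-induced along it. For $n=2$, this is the model structure of Moser, Sarazola, and Verdugo. We also construct a canonical model structure on $n$-fold categories, which treats all directions alike and is Campbell's gregarious model structure for $n=2$.

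Both are instances of a sharp existence theorem. A family of sets of directions determines a class of cofibrations, and this class belongs to a model structure with all objects fibrant if and only if the family is an antimatroid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each kind of higher category comes with an idea of when two of them should count as the same, and a model structure turns that idea into a homotopy theory. For strict globular categories, this has been carried out in all dimensions. The canonical model structure on categories and Lack's model structure on $2$-categories \cite{Lack1,Lack2} are the first two cases of the \emph{folk model structure} of Lafont, M\'etayer, and Worytkiewicz \cite{LMW}, which exists on the category $\nC$ of $n$-categories for every $n\le\omega$.

An \emph{$n$-fold category} has morphisms in $n$ independent directions, and cubes of every shape $S\subseteq\ang n=\{1,\dots,n\}$. It is natural to ask for a homotopy theory on the category $\nF$ of these objects that contains the one of $n$-categories. For double categories, the model structures of Fiore, Paoli, and Pronk \cite{FPP} do not have this property. Moser, Sarazola, and Verdugo \cite[Theorems A and C]{MSV} obtained one that does, by inducing it from two copies of Lack's model structure along a pair of functors $(\bfH,\cv)$, and they gave a variant in \cite{WHI}. Campbell \cite{Camp} found the \emph{gregarious} model structure, which is symmetric in the two directions. It is shown in \cite{DCE} that every model structure with the same trivial fibrations is a localization of the gregarious one, so that its weak equivalences deserve to be called canonical.

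For $n\ge3$, we know of no analogue of these results; the model structure on $\nF$ of Fiore and Paoli \cite{FP} models spaces. Our first result extends the main theorem of \cite{MSV} to all dimensions, including $n=\omega$, where there is one direction for each positive integer.

\begin{theoremA}\label{A}
Let $1\le n\le\omega$. For each finite set $T\subseteq\ang n\setminus\{1\}$, there is a right adjoint $\cv_T\colon\nF\to\nC$ such that the objects of $\cv_TX$ are the cubes of shape $T$ in $X$. The model structure on $\nF$ right-induced along $(\cv_T)_T$ from the folk model structures exists. For $n=2$, we have $(\cv_\emptyset,\cv_{\{2\}})=(\bfH,\cv)$.
\end{theoremA}

All the compatibility with the globular theory found in dimension two persists.

\begin{theoremA}\label{B}
The globular embedding $\bbH\colon\nC\to\nF$ is both left and right Quillen for the model structure of Theorem~\ref{A}, and it is homotopically fully faithful. The folk model structure is both left- and right-induced along $\bbH$.
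\end{theoremA}

These results depend on an ordering of the directions. To remove this bias, call a map $p\colon X\to B$ a \emph{canonical trivial fibration} if, for every boundary of a cube in $X$, each filler of its image in $B$ lifts to a filler in $X$, and if this lift is unique for cubes of shape $\ang n$ when $n$ is finite.

\begin{theoremA}\label{C}
For every $1\le n\le\omega$, there is a cofibrantly generated model structure on $\nF$ with the canonical trivial fibrations in which every object is fibrant. Every model structure with these trivial fibrations is a localization of it. For $n=2$, it is the gregarious model structure.
\end{theoremA}

The two model structures differ in which faces of a cube may be prescribed when it is lifted along a trivial fibration. In the first, one may prescribe the faces in the directions $1,\dots,k$, for any $k$; in the second, those in any set of directions. More generally, a \emph{pattern} $\cF$ is a family of allowed sets of directions, and it determines a set $I_\cF$ of generating cofibrations (Definition~\ref{def:pattern}). We determine exactly which patterns give a homotopy theory of this kind.

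\begin{theoremA}\label{D}
Let $1\le n\le\omega$ and let $\cF$ be a pattern on $\ang n$. There is a model structure on $\nF$ with cofibrations generated by $I_\cF$ and all objects fibrant if and only if $\cF$ is an \emph{antimatroid}: it is closed under binary unions, and every nonempty $P\in\cF$ has an element $i$ with $P\setminus\{i\}\in\cF$. Distinct patterns generate distinct classes of cofibrations.
\end{theoremA}

For $n=1,2,3,4$, this gives $1$, $3$, $22$, and $485$ model structures \cite{OEIS}. The three for $n=2$ are the one of \cite{MSV}, its transpose, and the gregarious one.

The proof in \cite{MSV} uses the pseudo hom of double categories to build path objects. We use instead a recursive construction of lax paths, modelled on the cylinders of \cite{Met,LMW}. It depends on an ordering of the directions, and it can transport a cube only when the prescribed faces form an initial segment of that ordering. The main idea is that no single path object has to do all the work: for each lifting problem, we choose an ordering adapted to it. The antimatroid axioms say that there are enough orderings, and that each of them respects all the cofibrations.

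We do not address left properness, and we do not extend the Whitehead theorem or the results on weak double categories of \cite{MSV}. Theorem~\ref{D} concerns only those classes of cofibrations that come from patterns.

\section{Multiple categorical preliminaries}

In this section, we fix our conventions and introduce the generating cofibrations. We write $\ang\omega=\N=\{1,2,\dots\}$, we omit the braces around singletons, and we set $T-k=\{t-k\mid t\in T\}$.

\begin{defn}
A \textbf{multiple category} $X$ consists of a set $X_S$ of \textbf{cubes of shape} $S$ for each finite $S\subseteq\N$ and, for each $i\in S$, a category with morphisms $X_S$ and objects $X_{S\setminus i}$. Its source, target, and identity maps are denoted by $\partial_i^-$, $\partial_i^+$, and $e_i$. The structure maps in each direction must be functors for every other direction. We call $X$ an \textbf{$n$-fold category} if the maps $e_i$ are bijective for $i>n$.
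\end{defn}

These form locally finitely presentable categories $\nF\subseteq\wF$, and the inclusion preserves limits. Equivalently, a multiple category is a presheaf on the \emph{grids} $[m_1]\times[m_2]\times\cdots$, with almost all $m_i$ zero, which satisfies the Segal condition in each direction. A map out of a grid is then an array of cubes with matching faces.

\begin{notation}
Let $\square^S$ be the free multiple category on a cube of shape $S$, and $\partial\square^S$ the union of its proper faces, with $\partial\square^\emptyset=\emptyset$. For disjoint finite sets $P$ and $T$, we write
\[\iota_{P,T}\colon\partial\square^P\times\square^T\to\square^P\times\square^T=\square^{P\cup T}\]
for the inclusion of the faces $\partial_i^\pm$ with $i\in P$.
\end{notation}

\begin{lemma}\label{lem:decomp}
If $m\notin P\cup T$, then $\partial\square^{P\cup m}\times\square^T$ is obtained from $\partial\square^P\times\square^{T\cup m}$ by attaching two copies of $\iota_{P,T}$. Hence $\iota_{P,T\cup m}$ is a composite of two pushouts of $\iota_{P,T}$ and of $\iota_{P\cup m,T}$.
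\end{lemma}

\begin{proof}
Attach the two faces $\partial_m^\pm$. This is a pushout of presheaves on grids. Any union of faces of a cube satisfies the Segal conditions, so it is also a pushout of multiple categories.
\end{proof}

\begin{defn}\label{def:pattern}
A \textbf{pattern} on $\ang n$ is a family $\cF$ of finite subsets of $\ang n$ such that $\emptyset\in\cF$ and every finite subset of $\ang n$ lies in a member of $\cF$. The set $I_\cF$ consists of the maps $\iota_{P,T}$ with $P\in\cF$ and $T\subseteq\ang n\setminus P$ finite and, if $n$ is finite, of the folding map
\[\square^{\ang n}\sqcup_{\partial\square^{\ang n}}\square^{\ang n}\to\square^{\ang n}.\]
A map in $\nF$ is an \textbf{$\cF$-trivial fibration} if it has the right lifting property (RLP) with respect to $I_\cF$, and the \textbf{$\cF$-cofibrations} are the maps with the left lifting property with respect to these.

A pattern is \textbf{accessible} if every nonempty $P\in\cF$ has an element $i$ with $P\setminus i\in\cF$. It is an \textbf{antimatroid} if it is accessible and closed under binary unions.
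\end{defn}

The two main examples are the \emph{chain} $\{\ang k\mid 0\le k\le n,\ k<\omega\}$ and the \emph{full} pattern of all finite subsets. By Lemma~\ref{lem:decomp}, the trivial fibrations of the full pattern are the canonical ones. For $n=2$, those of the chain are the double trivial fibrations of \cite{MSV}.

\begin{lemma}\label{lem:antimatroid}
Let $\cF$ be an antimatroid on $\ang n$, and set $\overline\cF=\cF\cup\{\ang k\mid n<k<\omega\}$, an antimatroid on $\N$.
\begin{rome}
\item The domains of the maps in $I_\cF$ are $\cF$-cofibrant.
\item A map of $n$-fold categories is an $\cF$-trivial fibration if and only if it is an $\overline\cF$-trivial fibration in $\wF$.
\item For each $P\in\overline\cF$, there is a permutation $\tau$ of $\N$ preserving $\ang n$ such that $\tau\ang{|P|}=P$ and $\tau\ang k\in\overline\cF$ for all $k$.
\end{rome}
\end{lemma}

\begin{proof}
Part (i) follows from accessibility and Lemma~\ref{lem:decomp}, by induction on $|P|$. The domain of the folding map is obtained from $\partial\square^{\ang n}$ by attaching two copies of $\iota_{\ang n,\emptyset}$.

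For (ii), elements of $T$ larger than $n$ do not affect a lifting problem between $n$-fold categories. A map from $\partial\square^{\ang{n+1}}$ to an $n$-fold category is a pair of cubes of shape $\ang n$ with the same boundary, and it has a filler exactly when they are equal. So $\iota_{\ang{n+1},\emptyset}$ imposes the same condition as the folding map. For $k>n+1$, every map from $\partial\square^{\ang k}$ has a unique filler.

For (iii), accessibility gives a chain in $\overline\cF$ from $\emptyset$ to any member, adding one element at a time. Start with such a chain to $P$. Taking unions with a chain to a member containing a given direction extends it to include that direction. Repeating this enumerates $\N$. If $n$ is finite, then $\ang n$ is the only member of size $n$, so it is preserved.
\end{proof}

\begin{notation}
Singling out direction $1$ and shifting the others down identifies a multiple category $X$ with a category $\sA X\rightrightarrows\sO X$ internal to $\wF$, of \emph{arrows} and \emph{objects}. For $p\colon X\to B$, we write $p^o=\sO p$ and
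\[p^\partial\colon\sA X\to M_p=(\sO X\times\sO X)\times_{\sO B\times\sO B}\sA B.\]
We write $p^{\partial^k}$ for the $k$-th iterate of this construction. Both constructions preserve pullback squares.
\end{notation}

\begin{rmk}\label{rmk:shift}
If $1\in P$, then $p$ has the RLP with respect to $\iota_{P,T}$ if and only if $p^\partial$ has it with respect to $\iota_{(P\setminus1)-1,T-1}$. If $1\notin P\cup T$, it does so if and only if $p^o$ has it with respect to $\iota_{P-1,T-1}$. In particular, $p$ has the RLP with respect to all $\iota_{\ang k,T}$ if and only if $p^{\partial^k}$ is surjective on cubes.
\end{rmk}

\section{Paths in multiple categories}

This section contains the technical core of the paper. We construct lax paths in Section~\ref{ss:paths} and use them to define equivalences of finite depth in Section~\ref{ss:depth}. In Section~\ref{ss:shrink}, we show that a deformation retraction in this sense has lifting properties. Throughout, \emph{elements} of a multiple category are generalized elements, that is, maps into it.

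\subsection{The path construction}\label{ss:paths}

\begin{constr}\label{con:path}
We define a limit-preserving functor sending $X\in\wF$ to a category $\Gamma X\rightrightarrows X$ internal to $\wF$. Elements of $\Gamma X$ are called \textbf{paths}, and their composition is written $k\cdot h$.

Suppose that paths in $\sA X$ and $\sO X$ have been defined. Since $\Gamma$ preserves limits, we obtain an internal $2$-category with objects $\sO X$ and $1$-cells $\sA X$. Its $2$-cells are the paths in $\sA X$ whose two images in $\sO X$ are identity paths. We let $\Gamma X\rightrightarrows X$ be the double category of quintets in this $2$-category. Explicitly, $\sO\Gamma X=\sA X$, and an arrow of $\Gamma X$ from $f\colon x\to y$ to $f'\colon x'\to y'$ is a triple
\[(a\colon x\to x',\quad b\colon y\to y',\quad\theta\colon f'a\Rightarrow bf).\]
The two maps $\Gamma X\to X$ send it to $a$ and $b$. Composition of arrows and composition of paths are the two pastings of such squares.

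This recursion is well founded. Indeed, we define the restriction of $\Gamma X\rightrightarrows X$ to the directions $\ang r$ by induction on $r$, as a limit-preserving functor of the restriction of $X$ to $\ang{r+1}$. For $r=0$, it is the category $X_{\{1\}}\rightrightarrows X_\emptyset$, and the formula above gives stage $r+1$ from stage $r$. Stage $1$ restricts to stage $0$, so by induction each stage restricts to the previous one.
\end{constr}

\begin{rmk}
If $X$ is discrete, then $\Gamma X=X$, by induction on the stage. For $n\ge1$, $X$ is $n$-fold if and only if $\sO X$ and $\sA X$ are $(n-1)$-fold. By induction on $n$, the functor $\Gamma$ therefore preserves $n$-fold categories.
\end{rmk}

\begin{notation}
For $p\colon X\to B$, a \textbf{$p$-path} is a path in $X$ lying over an identity path in $B$. These form the object $\Gamma_BX=\Gamma X\times_{\Gamma B}B$. We write
\[\hG p\colon\Gamma X\to(X\times X)\times_{B\times B}\Gamma B,\qquad\Delta p\colon\Gamma_BX\to X\times_BX\]
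for the induced maps. Note that $\Delta p$ is a pullback of $\hG p$.
\end{notation}

\begin{lemma}\label{lem:match}
We have $(\hG p)^o=p^\partial$. The map $(\hG p)^\partial$ is a pullback of $\hG(p^\partial)$, and $(\Delta p)^\partial$ is a pullback of $\Delta(p^\partial)$.
\end{lemma}

\begin{proof}
The first claim holds since $\sO\Gamma X=\sA X$. An element of the codomain of $(\hG p)^\partial$ consists of arrows $f,f',a,b$ as in Construction~\ref{con:path} and a $2$-cell $\beta\colon p(f'a)\Rightarrow p(bf)$. A lift of it is a path from $f'a$ to $bf$ in $\sA X$ over the path $(1_x,1_{y'},\beta)$ of $M_p$. This is the second claim, and the third is the case where $pf$, $pf'$, and $\beta$ are identities.
\end{proof}

\begin{prop}\label{prop:preserve}
Let $\cF$ be an antimatroid on $\N$ containing every $\ang k$. If $p$ is an $\cF$-trivial fibration, then so are $\hG p$ and $\Delta p$.
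\end{prop}

\begin{proof}
We show that $\hG p$ has the RLP with respect to $\iota_{P,T}$ for all $P\in\cF$, by induction on $|T|$. Let $m$ be the least element of $\N\setminus P$. Then $P\cup m=P\cup\ang m$ lies in $\cF$. If $m\in T$, we conclude by Lemma~\ref{lem:decomp} and the induction hypothesis.

If $m\notin T$, set $\iota=\iota_{(P\setminus\ang m)-m,\,T-m}$. By Remark~\ref{rmk:shift}, we need $((\hG p)^{\partial^{m-1}})^o$ to have the RLP with respect to $\iota$. By Lemma~\ref{lem:match}, this map is a pullback of $(\hG(p^{\partial^{m-1}}))^o=p^{\partial^m}$. The latter has the RLP with respect to $\iota$, because $p$ has it with respect to $\iota_{P\cup m,T}$.
\end{proof}

\subsection{Equivalences of finite depth}\label{ss:depth}

A single lifting problem needs only finitely many levels of coherence. We therefore work with finite approximations to the coinductive equivalences of \cite{LMW}.

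\begin{defn}\label{def:sim}
Let $p\colon X\to B$, and let $f,g\colon W\to X$ satisfy $pf=pg$. The relation $f\sim_0g$ always holds. We write $f\sim_{\ell+1}g$ \textbf{over} $p$ if there are $p$-paths $h\colon f\to g$ and $k\colon g\to f$ such that $k\cdot h\sim_\ell1_f$ and $h\cdot k\sim_\ell1_g$ over $\Delta p$.

If $j\colon V\to W$ satisfies $fj=gj$, the relation holds \textbf{relative to} $j$ if all the paths in this recursion can be chosen to restrict to identity paths along $j$.
\end{defn}

\begin{rmk}\label{rmk:sim}
The construction $\Delta$ is functorial in commutative squares. It preserves pullback squares, and products of maps over a fixed object. By induction on $\ell$, it follows that $\sim_\ell$ is preserved by commutative squares, is reflected by pullback squares, and is computed componentwise over $p\times_Zp'$ for any maps $B\to Z\leftarrow B'$.

Composition of $p$-paths is a commutative square $\Delta p\times_X\Delta p\to\Delta p$, so it respects $\sim_\ell$. By induction, $\sim_\ell$ is an equivalence relation, the maps $W\to X$ and the $p$-paths modulo $\sim_\ell$ form a category $\pi_\ell(p)$, and $\sim_{\ell+1}$ is isomorphism in $\pi_\ell(p)$.
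\end{rmk}

\begin{lemma}\label{lem:liftglue}
Let $j\colon V\to W$ and $p\colon X\to B$ be maps in $\nF$.
\begin{rome}
\item Suppose that $\Delta^rp$ has the RLP with respect to $j$ for all $r\ge1$. If $f,g\colon W\to X$ satisfy $pf=pg$ and $fj=gj$, then $f\sim_\ell g$ relative to $j$ for all $\ell$.
\item Let $j'\colon V'\to W'$ be a pushout of $j$, and let $f,g\colon W'\to X$ satisfy $pf=pg$ and $fj'=gj'$. If $f|_W\sim_\ell g|_W$ relative to $j$, then $f\sim_\ell g$ relative to $j'$.
\end{rome}
\end{lemma}

\begin{proof}
We use induction on $\ell$, for all $p$ at once. In (i), lifting against $\Delta p$ gives $p$-paths $h\colon f\to g$ and $k\colon g\to f$ which are identities on $V$. In (ii), the given paths on $W$ glue with identity paths on $V'$ to give such $h$ and $k$ on $W'$. In both cases, apply the induction hypothesis over $\Delta p$ to the pairs $(k\cdot h,1_f)$ and $(h\cdot k,1_g)$.
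\end{proof}

\subsection{Shrinkable maps}\label{ss:shrink}

Fix $W$, and let $t\colon x\to y$ be its generic arrow, that is, the identity map of $\sA W$. For $p\colon X\to B$, let $\cA_\ell(p)$ be the following $2$-category. Its objects are the maps $\sA W\to\sO X$, its $1$-cells are the maps $\sA W\to\sA X$, and its $2$-cells are the $p^\partial$-paths modulo $\sim_\ell$. Horizontal composition is well defined by Remark~\ref{rmk:sim}. Two $1$-cells are isomorphic exactly when they are related by $\sim_{\ell+1}$ over $p^\partial$.

A $p$-path $h\colon f\to g$ between maps $W\to X$ sends $t$ to a quintet $h(t)=(ft,gt,h_t)$. It thus has components
\[h_x\colon fx\to gx,\qquad h_y\colon fy\to gy,\qquad h_t\colon h_y(ft)\Rightarrow(gt)h_x\]
in $\cA_\ell(p)$. For a composite, we have $(k\cdot h)_x=k_xh_x$ and $(k\cdot h)_t=(k_th_x)\cdot(k_yh_t)$. The next lemma is a version of the fact that an invertible lax transformation is pseudo.

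\begin{lemma}\label{lem:pseudo}
The following hold for all $p$ and all $\ell\ge0$.
\begin{enumerate}
\item[$(a_\ell)$] If $h,h'\colon f\to g$ are $p$-paths with $h\sim_{\ell+1}h'$, then there are invertible $2$-cells $\alpha_x\colon h'_x\Rightarrow h_x$ and $\alpha_y\colon h'_y\Rightarrow h_y$ in $\cA_\ell(p)$ such that $h_t\cdot(\alpha_y(ft))=((gt)\alpha_x)\cdot h'_t$.
\item[$(b_\ell)$] If $h$ and $k$ are mutually inverse in $\pi_{\ell+1}(p)$, then in $\cA_\ell(p)$ the $1$-cells $h_x$ and $k_x$ are mutually inverse equivalences, so are $h_y$ and $k_y$, and $h_t$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The component at $x$ of a $\Delta p$-path $\alpha\colon h\to h'$ is a quintet whose sides $a$ and $b$ are identities. It is therefore a $p^\partial$-path $\alpha_x\colon h'_x\Rightarrow h_x$, and likewise at $y$. Statement $(a_0)$ follows, as there are $\Delta p$-paths in both directions and parallel $2$-cells of $\cA_0(p)$ are equal.

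We show that $(a_\ell)$ implies $(b_\ell)$. Apply it to $k\cdot h\sim_{\ell+1}1_f$ and $h\cdot k\sim_{\ell+1}1_g$. This gives the claims on $1$-cells, and shows that
\[(k_th_x)\cdot(k_yh_t)\qquad\text{and}\qquad(h_tk_x)\cdot(h_yk_t)\]
are invertible. So $k_yh_t$ is a split monomorphism and $h_tk_x$ is a split epimorphism. Whiskering with an equivalence is fully faithful. Hence $h_t$ is both a split monomorphism and a split epimorphism, and so is invertible.

Finally, for $\ell\ge1$, we show that $(b_{\ell-1})$ for $\Delta p$ implies $(a_\ell)$ for $p$. By Lemma~\ref{lem:match} and Remark~\ref{rmk:sim}, two quintets are isomorphic as $1$-cells of $\cA_{\ell-1}(\Delta p)$ exactly when they have the same four sides and their $2$-cells agree in $\cA_\ell(p)$. Choose $\alpha\colon h\to h'$ invertible in $\pi_\ell(\Delta p)$. By $(b_{\ell-1})$, the quintets $\alpha_x$ and $\alpha_y$ are equivalences, so their $2$-cells are invertible in $\cA_\ell(p)$. Moreover, $\alpha_t$ is an isomorphism between the composite quintets $\alpha_y\circ h(t)$ and $h'(t)\circ\alpha_x$. The equality of their $2$-cells is the required equation.
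\end{proof}

\begin{defn}
A map $p\colon X\to B$ is \textbf{shrinkable} if, for every $\ell$, it has a section $\sigma$ with $\id_X\sim_\ell\sigma p$ over $p$.
\end{defn}

\begin{prop}\label{prop:shrink}
A shrinkable map has the RLP with respect to $\iota_{\ang k,T}$ for all $k$ and $T$.
\end{prop}

\begin{proof}
A map with a section is surjective on cubes. By Remark~\ref{rmk:shift}, it suffices to prove that $p^\partial$ is shrinkable whenever $p$ is. Given $\ell$, choose a section $\sigma$ and paths $h\colon\id_X\to\sigma p$ and $k\colon\sigma p\to\id_X$ which are mutually inverse in $\pi_{\ell+1}(p)$. Define $\sigma'\colon M_p\to\sA X$ by
\[\sigma'(x,y,b)=k_y\circ\sigma b\circ h_x.\]
This is a section of $p^\partial$, since $h_x$ and $k_y$ lie over identity arrows. For the generic arrow $t\colon x\to y$ of $X$, Lemma~\ref{lem:pseudo} gives isomorphisms
\[t\cong k_yh_yt\cong k_y(\sigma pt)h_x=\sigma'p^\partial(t)\]
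in $\cA_\ell(p)$. Thus $\id_{\sA X}\sim_{\ell+1}\sigma'p^\partial$ over $p^\partial$.
\end{proof}

\section{Model structures for \texorpdfstring{$n$}{n}-fold categories}

In this section, we prove Theorems~\ref{C} and~\ref{D}. We first give a criterion for the existence of a model structure with all objects fibrant. We then verify it for antimatroids, and finally show that no other pattern works. A model structure is determined by its cofibrations and its fibrant objects \cite[Proposition E.1.10]{Joyal}, so the ones we construct are unique.

\subsection{A recognition principle}

Let $I$ be a set of maps in a locally presentable category, and use the terms \emph{cofibration} and \emph{trivial fibration} for the two classes of the weak factorization system that it generates.

\begin{defn}
An \textbf{expansion} is a cofibration $j\colon V\to W$ together with a retraction $r\colon W\to V$ which is a trivial fibration. Its \textbf{pushout} along $V\to V'$ is the map $V'\to V'\sqcup_VW$ with the induced retraction.
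\end{defn}

The following is a variant of the existence theorem of Isaev \cite[\S4]{Isaev}, from which we take the description of the weak equivalences.

\begin{prop}\label{prop:recog}
Suppose that $I$ consists of maps between finitely presentable objects, that their domains are cofibrant, and that pushouts of expansions are expansions. Then there is a cofibrantly generated model structure with generating cofibrations $I$ in which every object is fibrant.
\end{prop}

\begin{proof}
\emph{Weak equivalences.} For $i\colon U\to V$ in $I$, factor the folding map as a cofibration $V\sqcup_UV\to C_i$ followed by a trivial fibration $C_i\to V$. Both ends $V\to C_i$ are expansions. Call two maps $V\to X$ \emph{homotopic} if they extend to $C_i$. This relation is reflexive, and it is symmetric by lifting. The map $C_i\sqcup_VC_i\to V$ is a trivial fibration by hypothesis, so lifting also gives transitivity.

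For $u\colon U\to X$, let $\pi_i(X,u)$ be the set of homotopy classes of extensions of $u$ to $V$. Let $\cW$ be the class of maps $f\colon X\to Y$ for which every $\pi_i(X,u)\to\pi_i(Y,fu)$ is surjective. It is closed under composition and retracts. Trivial fibrations induce bijections on these sets.

\emph{Generating trivial cofibrations.} Choose factorizations into a cofibration and a trivial fibration
\[U\sqcup U\to\Cyl\,U\to U,\qquad(V\sqcup V)\sqcup_{U\sqcup U}\Cyl\,U\to\Cyl\,V\to V.\]
For $\epsilon=0,1$, let $E_\epsilon=V\sqcup_U\Cyl\,U$, with $V$ attached at the end $\epsilon$. We have cofibrations $k_\epsilon\colon E_\epsilon\to\Cyl\,V$ over $V$. As $U$ is cofibrant, the ends of $\Cyl\,U$ are expansions, so $E_\epsilon\to V$ is a trivial fibration. By lifting, $k_\epsilon$ has a retraction.

Factor the graph $E_0\to E_0\times_V\Cyl\,V$ of $k_0$ as a cofibration $j_i\colon E_0\to Z$ followed by a trivial fibration. Both $Z\to E_0$ and $Z\to\Cyl\,V$ are trivial fibrations. So $j_i$ is an expansion, and $k_0$ is a retract of it.

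Let $J$ consist of the $j_i$ and the first ends $V\to C_i$, and call the maps with the RLP with respect to $J$ \emph{fibrations}. All objects are fibrant, since the maps in $J$ have retractions. Trivial fibrations are closed under composition and filtered colimits, so every relative $J$-cell complex is an expansion. In particular, it induces bijections on the sets $\pi_i$ and lies in $\cW$.

\emph{Claim: if $j\colon A\to X$ is a relative $J$-cell complex, $p\colon X\to B$ is a fibration, and $pj\in\cW$, then $p$ is a trivial fibration.} Let $r$ be the retraction of the expansion $j$, and let $u\colon U\to X$ and $v\colon V\to B$ satisfy $pu=vi$. Lifting against $r$ gives $H\colon\Cyl\,U\to X$ from $jru$ to $u$. Using a retraction of $k_1$, extend $pH$ to $K\colon\Cyl\,V\to B$ with end $K_1=v$. The other end $K_0$ extends $pjru$. As $pj\in\cW$, there is an extension $w\colon V\to A$ of $ru$ with $pjw$ homotopic to $K_0$. Lifting this homotopy along $p$ gives an extension $w'\colon V\to X$ of $jru$ with $pw'=K_0$. Now lift $K$ along $p$ using $k_0$, starting from $(w',H)$. The end $1$ of this lift solves the lifting problem.

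\emph{Conclusion.} By the claim, the fibrations in $\cW$ are the trivial fibrations. Also, every map in $\cW$ is a relative $J$-cell complex followed by a trivial fibration, and so induces bijections on the $\pi_i$. Hence $g,gf\in\cW$ implies $f\in\cW$.

Suppose that $f,gf\in\cW$. Write $g=qj$ with $j$ a relative $J$-cell complex and $q$ a fibration. Write $jf=pj'$ with $j'$ a relative $J$-cell complex and $p$ a trivial fibration. The claim applied to $gf=(qp)j'$ shows that $qp$ is a trivial fibration. The domains of $I$ are cofibrant, so maps out of them lift along $p$. It follows that $q$ is a trivial fibration, and $g\in\cW$. We have now checked all the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hovey}.
\end{proof}

\subsection{Constructing the model structures}

\begin{prop}\label{prop:pushout}
Let $\cF$ be an antimatroid on $\ang n$. Then pushouts of expansions for $I_\cF$ in $\nF$ are expansions.
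\end{prop}

\begin{proof}
Let $(j,r)$ be an expansion and $(j',r')$ a pushout of it. By Lemma~\ref{lem:antimatroid}(ii), we must show that $r'$ has the RLP with respect to $\iota_{P,T}$ for each $P\in\overline\cF$. Fix $P$. By Lemma~\ref{lem:antimatroid}(iii), we may permute the directions so that $\overline\cF$ contains every $\ang k$ and $P=\ang{|P|}$.

By Proposition~\ref{prop:preserve}, the iterates of $\Delta$ send $r$ to $\cF$-trivial fibrations of $n$-fold categories. Lemma~\ref{lem:liftglue}(i) then gives $\id\sim_\ell jr$ over $r$, relative to $j$, for all $\ell$. Push these paths forward along the commutative square from $r$ to $r'$. Lemma~\ref{lem:liftglue}(ii) then gives $\id\sim_\ell j'r'$ over $r'$. So $r'$ is shrinkable, and Proposition~\ref{prop:shrink} applies.
\end{proof}

\begin{thm}\label{thm:exist}
For every antimatroid $\cF$ on $\ang n$, there is a cofibrantly generated model structure on $\nF$ with generating cofibrations $I_\cF$ in which every object is fibrant.
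\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:recog}, using Lemma~\ref{lem:antimatroid}(i) and Proposition~\ref{prop:pushout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take the full pattern in Theorem~\ref{thm:exist}. All objects are fibrant, so Brown's factorization lemma writes each weak equivalence as a section of a trivial fibration followed by a trivial fibration. It is therefore a weak equivalence in every model structure with the same trivial fibrations, and so each of these is a localization of ours.

For $n=2$, our model structure is in turn a localization of the gregarious one by \cite[Theorem A]{DCE}. Hence the two agree.
\end{proof}

\subsection{Necessity of the antimatroid axioms}

Our obstructions come from cellular cochains. Fix a finite set $R\subseteq\ang n$. For an $n$-fold category $X$, let $C^d(X)$ be the group of integer-valued functions on the cubes of shapes $S\subseteq R$ with $|S|=d$ which are additive for all compositions. Such functions vanish on degenerate cubes. They form a complex with differential
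\[\delta c(z)=\sum_{i\in S}(-1)^{|\{j\in S\,\mid\,j<i\}|}\bigl(c(\partial_i^+z)-c(\partial_i^-z)\bigr)\qquad(z\in X_S).\]
A cochain or cocycle on a grid is a compatible family of cochains or cocycles on its elementary cubes. Hence the functors of $d$-cochains and $d$-cocycles are represented by $n$-fold categories $\mathsf C^d_R$ and $\mathsf Z^d_R$.

\begin{lemma}\label{lem:cochains}
Let $\cF$ be any pattern, and let $d=|R|-1\ge0$.
\begin{rome}
\item The map $\mathsf Z^d_R\to1$ is an $\cF$-trivial fibration if and only if $R\notin\cF$.
\item If $d\ge1$, the map $\mathsf C^{d-1}_R\to1$ is an $\cF$-trivial fibration. So is $\delta\colon\mathsf C^{d-1}_R\to\mathsf Z^d_R$, provided that no subset of $R$ of size $d$ lies in $\cF$.
\end{rome}
\end{lemma}

\begin{proof}
If $n$ is finite, then $d<n$, so cubes of shape $\ang n$ in these objects are determined by their boundaries. This deals with the folding map.

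For $\iota_{Q,T}\colon U\to V$, the restriction $C^*(V)\to C^*(U)$ is surjective, which gives the first claim in (ii). Its kernel is zero if $Q\not\subseteq R$. Otherwise, it is a direct sum of copies of the cellular cochain complex of the pair $([0,1]^Q,\partial[0,1]^Q)\times[0,1]^{T\cap R}$, whose cohomology is concentrated in degree $|Q|$.

The obstruction to extending a $d$-cocycle from $U$ to $V$ lies in $H^{d+1}$ of this kernel, so it vanishes unless $Q=R$. The obstruction to a lifting problem for $\delta$ lies in $H^d$, so it vanishes unless $Q\subseteq R$ and $|Q|=d$. Finally, the cocycle on $\partial\square^R$ with value $1$ on one face and $0$ on the others does not extend to $\square^R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Antimatroids give model structures by Theorem~\ref{thm:exist}. Lemma~\ref{lem:cochains}(i) shows that a pattern is determined by its trivial fibrations. Now suppose that $I_\cF$ generates the cofibrations of a model structure with all objects fibrant.

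\emph{Accessibility.} Suppose that $R\in\cF$ is nonempty and that no $R\setminus i$ lies in $\cF$. Then $d=|R|-1\ge1$. By Lemma~\ref{lem:cochains}(ii) and $2$-out-of-$3$, the fibration $\mathsf Z^d_R\to1$ is a weak equivalence. This contradicts Lemma~\ref{lem:cochains}(i).

\emph{Unions.} Suppose that the union of two members is not in $\cF$. Add to the first member the elements of the second one at a time, along a chain given by accessibility, and stop at the first failure. We obtain $P,Q\in\cF$ and $a\in Q\setminus P$ such that $R=P\cup a$ contains $Q$ and is not in $\cF$. In particular, $d=|P|\ge1$.

Factor the zero cocycle $1\to\mathsf Z^d_R$ as a cofibration $1\to C$ followed by a trivial fibration $z\colon C\to\mathsf Z^d_R$. By Lemma~\ref{lem:cochains}(i), $1\to C$ is a trivial cofibration. Since $P\in\cF$, there is a cube $x$ of shape $P$ in $C$ whose boundary is constant at the base point and which satisfies $z(x)=1$.

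Let $G$ be the grid with a factor $[2]$ in each direction of $P$. Let $G'=G\sqcup_1C$, with $C$ attached at the central vertex $(1,\dots,1)$. The retraction $r\colon G'\to G$ is a weak equivalence. Extend $z$ by zero on $G$ to a cocycle on $G'$.

Let $g$ be the total composite of $G$. Using the surjection $[3]\to[2]$ that identifies $1$ and $2$, write $g$ as the composite of a $3\times\dots\times3$ array whose central cube is constant at the central vertex. Replace this central cube by $x$, and let $g'$ be the new composite. Then $g$ and $g'$ have the same boundary, $rg'=g$, and $z(g')-z(g)=1$.

Define $u\colon\partial\square^Q\times\square^{R\setminus Q}\to G'$ by taking $g$ and $g'$ as the faces in direction $a$, and $e_a\partial_i^\pm g$ as the faces in the directions $i\in Q\setminus a$. Then $ru$ extends to the cube $e_ag$. The weak equivalence $r$ factors as a trivial cofibration followed by a trivial fibration, and the former has a retraction since $G'$ is fibrant. As $\iota_{Q,R\setminus Q}$ is a cofibration, it follows that $u$ extends to a cube $y$ of shape $R$ in $G'$.

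All cubes of $G$ are degenerate in direction $a$, so $ry=e_ag$. For $i\in P$, the cube $r\partial_i^\pm y$ therefore has constant $i$-th coordinate $0$ or $2$, and so does each factor in any decomposition of it. Every cube of $G'$ is an iterated composite of cubes from $G$ and $C$, and those from $C$ are sent by $r$ to the central vertex. Thus $\partial_i^\pm y$ comes from $G$, and $z(\partial_i^\pm y)=0$. We get $0=\delta z(y)=\pm(z(g')-z(g))=\pm1$, a contradiction.
\end{proof}

\section{The chain model structure is right-induced}

From now on, $\nF$ carries the model structure of Theorem~\ref{thm:exist} for the chain pattern. After recalling what we need about $\omega$-categories, we construct hom $\omega$-categories between multiple categories. We show that they are compatible with the model structures and deduce Theorem~\ref{A}.

\subsection{The folk model structure}\label{ss:folk}

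A cell $u$ of an $\omega$-category is \emph{reversible} if there is a cell $v$ in the opposite direction such that $vu$ and $uv$ are connected to identities by reversible cells; the definition is coinductive. We use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item The folk model structure on $\wC$ is generated by the boundary inclusions $\partial D_k\to D_k$ of the globes, and all objects are fibrant. Two maps $D_0\to Y$ are homotopic exactly when they are connected by a reversible $1$-cell. The folk model structure on $\nC$ is right-induced along the inclusion into $\wC$ \cite{LMW}.
\item An $\omega$-functor $q$ is a fibration if and only if, for every cell $x$, every reversible cell with source $qx$ lifts to a reversible cell with source $x$ \cite{FHM}.
\item The Gray tensor product $\otimes$ is a biclosed monoidal structure on $\wC$. The right adjoints $\Lax(C,-)$ of $C\otimes-$ and $\Opl(C,-)$ of $-\otimes C$ preserve $n$-categories \cite[Appendix A]{AM}. The folk model structure is monoidal for $\otimes$ \cite{AL}.
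\item The $\omega$-category $\Gamma_gY=\Lax(D_1,Y)$ is M\'etayer's $\omega$-category of cylinders \cite{Met}, \cite[\S20.2]{Poly}. It is given by the recursion of \cite[\S4.4 and Appendix A]{LMW}, without the reversibility conditions. Its objects are the $1$-cells of $Y$. The hom from $f\colon x\to y$ to $f'\colon x'\to y'$ is the $\omega$-category of triples $(a,b,\theta)$, with $a$ in $Y(x,x')$, $b$ in $Y(y,y')$, and $\theta$ in $\Gamma_g(Y(x,y'))$ from $f'a$ to $bf$. Composition and concatenation of cylinders are the two pastings of quintets.
\end{enumerate}

\begin{rmk}\label{rmk:rigid}
Concatenation makes $\Gamma_gY\rightrightarrows Y$ an internal category, and its nerve is $\Lax([\bullet],Y)$. Indeed, there is only one natural such structure. A natural composition is a family of maps $D_1\otimes D_k\to[2]\otimes D_k$ which is prescribed on $\partial D_1\otimes D_k$ and, inductively, on $D_1\otimes\partial D_k$. Only the image of one $(k+1)$-cell remains to be chosen. Parallel $(k+1)$-cells of $[2]\otimes D_k$ are equal, because its Steiner complex \cite{Steiner} has no nonzero cycles in the top degree $k+1$. Identities are determined by the composition.
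\end{rmk}

We define $\hG_g$, the relations $\sim_\ell$, and their relative versions in $\wC$ as before, with $\Gamma_g$ in place of $\Gamma$. By (F3), $\hG_g$ preserves folk trivial fibrations.

\subsection{Hom \texorpdfstring{$\omega$}{omega}-categories}

For a limit-preserving functor $\Phi\colon\wF\to\wC$, let $\Phi^+X$ be the $\omega$-category whose objects are those of $\Phi(\sO X)$ and whose homs are the fibers of $\Phi(\sA X)\to\Phi(\sO X)\times\Phi(\sO X)$.

The \textbf{globular embedding} $\bbH\colon\wC\to\wF$ is defined recursively: $\sO\bbH Y$ is the set of objects of $Y$, and $\sA\bbH Y=\coprod_{x,y}\bbH(Y(x,y))$. Thus the cubes of shape $S$ in $\bbH Y$ are the $k$-cells of $Y$, where $k$ is maximal with $\ang k\subseteq S$. Its right adjoint $\bfH$ is defined recursively by $\bfH=\bfH^+$, the objects of $\bfH X$ being $X_\emptyset$. We have $\bfH\bbH=\id$, and both functors restrict to $\nC$ and $\nF$.

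\begin{constr}\label{con:hom}
For a grid $G=[m_1]\times[m_2]\times\cdots$, let $G'=[m_2]\times[m_3]\times\cdots$ be its shift. Define recursively
\[\Hom(1,-)=\bfH,\qquad\Hom(G,X)=\Opl\bigl([m_1],\Hom(G',-)^+X\bigr).\]
This is functorial in $G$ and preserves limits and filtered colimits in $X$. It satisfies the Segal condition in direction $1$ since $\Opl(-,Y)$ sends colimits to limits, and in the other directions by induction. It therefore extends to a functor $\Hom(W,X)$ of $W,X\in\wF$ which sends colimits in $W$ to limits. By induction, the objects of $\Hom(W,X)$ are the maps $W\to X$, and $\Hom(W,X)$ is an $n$-category if $X$ is $n$-fold.

We set $\cv_T=\Hom(\square^T,-)$. For $W\in\nF$, the functor $\Hom(W,-)\colon\nF\to\wC$ is accessible and preserves limits. We write $-\odot W$ for its left adjoint.
\end{constr}

\begin{rmk}\label{rmk:two}
For $1\notin T$, we have $\cv_T=(\cv_{T-1})^+$ and $\cv_{T\cup1}=\Opl(D_1,\cv_T(-))$. For a double category $X$, the objects of $\cv_{\{2\}}X$ are thus the vertical morphisms and its $1$-cells are the squares. Its $2$-cells are the commutative squares in the category $\sA X$ whose two remaining sides have trivial vertical boundaries. This is the $2$-category $\cv X$ of \cite{MSV}.
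\end{rmk}

\begin{lemma}\label{lem:compat}
There is an isomorphism $\Hom(W,\Gamma X)\cong\Gamma_g\Hom(W,X)$ of internal categories over $\Hom(W,X)$, natural in $W$ and $X$.
\end{lemma}

\begin{proof}
Call $\Phi$ \emph{compatible} if it comes with such a natural isomorphism $\Phi\Gamma\cong\Gamma_g\Phi$. Then $\Phi^+$ is compatible. Indeed, the objects of $\Phi^+\Gamma X$ are those of $\Phi(\sA X)$, which are the $1$-cells of $\Phi^+X$. Since $\Phi$ preserves limits and is compatible, the fiber of $\Phi(\sA\Gamma X)$ over $(f,f')$ consists of the triples $(a,b,\theta)$ described in (F4) for $Y=\Phi^+X$. On both sides, the two compositions are the pastings of quintets.

This argument builds the isomorphism on cells of dimension at most $d+1$ from the one on cells of dimension at most $d$. So it also shows that $\bfH=\bfH^+$ is compatible.

By associativity of $\otimes$, the functors $\Opl([m],-)$ and $\Lax([k],-)$ commute, naturally in $[m]$ and $[k]$. By Remark~\ref{rmk:rigid}, $\Opl([m],\Phi(-))$ is then compatible whenever $\Phi$ is. This proves the lemma for grids, naturally in the grid. The general case follows by taking limits.
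\end{proof}

For $i\colon U\to V$ and $p\colon X\to B$, we denote the pullback-hom by
\[\ang{i,p}\colon\Hom(V,X)\to\Hom(U,X)\times_{\Hom(U,B)}\Hom(V,B).\]

\begin{lemma}\label{lem:homtriv}
If $\hG^rp$ has the RLP with respect to $i$ for all $r\ge0$, then $\ang{i,p}$ is a folk trivial fibration.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compat}, $\hG_g^r\ang{i,p}\cong\ang{i,\hG^rp}$, which is surjective on objects. We show by induction on $k$ that, if all the $\hG_g^rq$ are surjective on objects, then $q$ has the RLP with respect to $\partial D_k\to D_k$. The case $k=0$ is clear.

By the recursion in (F4), the fiber of $\Gamma_gY$ over $(x,y)$ is $Y(x,y)$ with all cells reversed. So, up to this duality, each hom functor of $q$ is a pullback of $\hG_gq$. It has the RLP with respect to $\partial D_k\to D_k$ by the induction hypothesis for $\hG_gq$. This gives the case $k+1$.
\end{proof}

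\begin{lemma}\label{lem:tensor}
If $(j,r)$ is an expansion in $\wC$, then $r\odot W$ is a trivial fibration for every $W\in\nF$.
\end{lemma}

\begin{proof}
Since $\hG_g$ preserves folk trivial fibrations, the proof of Lemma~\ref{lem:liftglue}(i) gives $\id\sim_\ell jr$ over $r$ for all $\ell$. The unit $\eta$ of the adjunction is a commutative square from $r$ to $\Hom(W,r\odot W)$, so $\eta\sim_\ell\eta jr$ over the latter map. By Lemma~\ref{lem:compat}, transposition identifies paths and their composites on the two sides, and hence the relations $\sim_\ell$. So $r\odot W$ is shrinkable, with section $j\odot W$. We conclude by Proposition~\ref{prop:shrink} and Lemma~\ref{lem:antimatroid}(ii).
\end{proof}

\begin{prop}\label{prop:SM7}
If $i$ is a cofibration and $p$ is a fibration in $\nF$, then $\ang{i,p}$ is a folk fibration, which is trivial if $i$ or $p$ is. In particular, each $\cv_T$ is right Quillen.
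\end{prop}

\begin{proof}
By Proposition~\ref{prop:preserve} and Lemma~\ref{lem:homtriv}, pushout-products of cofibrations for $\odot$ are cofibrations. It remains to show that they are trivial when one factor is.

Let $j\colon C\to D$ be a folk trivial cofibration. It has a retraction, which we factor as a trivial cofibration $D\to E$ followed by a trivial fibration $E\to C$. Then $C\to E$ is an expansion, and $j$ is a retract of it as $D$ is fibrant. By Lemma~\ref{lem:tensor}, $j\odot W$ is a weak equivalence, and so it is a trivial cofibration when $W$ is cofibrant. By $2$-out-of-$3$, the pushout-product of $j$ with a cofibration between cofibrant objects is trivial. This covers all generating cofibrations, and hence all cofibrations.

For the other factor, the functor $\Hom(-,X)$ must be compared with trivial cofibrations $i\colon U\to V$. We show that the pushout-product of $i$ with $\partial D_k\to D_k$ is trivial. As above, $i$ is a retract of an expansion, so we may assume that it is one, with retraction $r$. The expansions in the set $J$ of Proposition~\ref{prop:recog} generate the trivial cofibrations and have cofibrant domains, so we may also assume that $U$ is cofibrant. By $2$-out-of-$3$, it then suffices to show that $C\odot i$ is a weak equivalence for cofibrant $C$. This follows once we know that $\Hom(i,X)$ is a folk weak equivalence for all $X$, which is Lemma~\ref{lem:contra} below.
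\end{proof}

The proof of the next lemma uses only the part of Proposition~\ref{prop:SM7} established in its first two paragraphs, namely that $\ang{i,p}$ is a fibration which is trivial if $p$ is. That part is also all we need for Theorems~\ref{A} and~\ref{B}.

\begin{lemma}\label{lem:contra}
If $i\colon U\to V$ is a trivial cofibration between cofibrant objects, then $\Hom(i,X)$ is a folk trivial fibration for every $X\in\nF$.
\end{lemma}

\begin{proof}
It is a folk fibration, and it is surjective on objects since $X$ is fibrant. By Lemma~\ref{lem:homtriv}, it would be enough to know that the maps $\hG^r(X\to1)$ are fibrations. So we show that $\hG$ preserves fibrations. By Theorem~\ref{thm:induced} below, whose proof does not use the present lemma, a map is a fibration exactly when all its images under the $\cv_T$ are. By Lemma~\ref{lem:compat}, $\cv_T\hG p\cong\hG_g\cv_Tp$, and $\hG_g$ preserves folk fibrations by (F3).
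\end{proof}

\subsection{Detecting the model structure}

\begin{lemma}\label{lem:detect}
Let $p\colon X\to B$ be a map in $\nF$. If $\cv_Tp$ is a folk trivial fibration for all finite $T\subseteq\ang n\setminus1$, then $p$ is a trivial fibration.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the class of maps satisfying the hypothesis. It is closed under $\hG$, by Lemma~\ref{lem:compat} and (F3). For $p\in\mathcal P$, the map $\cv_Sp$ is also a trivial fibration when $1\in S$, by Remark~\ref{rmk:two} and (F3).

Say that $\iota_{\ang k,T}$ has level $k$, and that the folding map has level $n+1$. We show by induction on the level that all $p\in\mathcal P$ have the RLP with respect to each generator $i\colon U\to V$. Here $V$ is a cube, and $U$ is a cell complex on generators of lower level by Lemma~\ref{lem:decomp}. So $\Hom(V,p)$ is a trivial fibration. By the induction hypothesis and Lemma~\ref{lem:homtriv}, so is $\Hom(U,p)$.

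Let $u\colon U\to X$ and $v\colon V\to B$ satisfy $pu=vi$, and choose $w\colon V\to X$ with $pw=v$. Factor $D_0\sqcup D_0\to D_0$ as a cofibration into an $\omega$-category $\mathsf I$ followed by a trivial fibration. Lifting against $\Hom(U,p)$ gives a map $\mathsf I\to\Hom(U,X)$ from $wi$ to $u$ over the constant map at $vi$. Together with $w$, its transpose defines a map
\[E=V\sqcup_U(\mathsf I\odot U)\to X\]
lying over $E\to V\to B$, where $V$ is attached at the first end.

That end $U\to\mathsf I\odot U$ is a cofibration by Proposition~\ref{prop:preserve} and Lemma~\ref{lem:homtriv}, and so an expansion by Lemma~\ref{lem:tensor}. Hence $E\to V$ is a trivial fibration by Proposition~\ref{prop:pushout}. It therefore has a section $V\to E$ extending the second end $U\to E$. The composite $V\to E\to X$ is the required lift.
\end{proof}

\begin{thm}\label{thm:induced}
A map $f$ in $\nF$ is a weak equivalence (resp.\ a fibration) if and only if $\cv_Tf$ is a folk weak equivalence (resp.\ a folk fibration) for all finite $T\subseteq\ang n\setminus1$.
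\end{thm}

\begin{proof}
The functors $\cv_T$ preserve fibrations and trivial fibrations, by the first two paragraphs of the proof of Proposition~\ref{prop:SM7}. By Ken Brown's lemma, they preserve all weak equivalences. Conversely, suppose that all the $\cv_Tf$ are weak equivalences. Factor $f$ as a trivial cofibration followed by a fibration $p$. All the $\cv_Tp$ are then trivial fibrations, so $p$ is one by Lemma~\ref{lem:detect}. Hence $f$ is a weak equivalence.

We now use the path object argument, in the form given in \cite[\S3.2]{MSV}. It applies to a right adjoint from a locally presentable category to an accessible model category with all objects fibrant. It states that the right-induced model structure exists if each diagonal factors as two maps whose images are a weak equivalence followed by a fibration. For $(\cv_T)_T$, the path objects of our model structure are such factorizations. The right-induced model structure has the same weak equivalences as ours, and the same trivial fibrations by Lemma~\ref{lem:detect}. So the two coincide.
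\end{proof}

Together with Remark~\ref{rmk:two}, this proves Theorem~\ref{A}.

\section{Quillen pairs between \texorpdfstring{$\nF$}{nFold} and \texorpdfstring{$\nC$}{nCat}}

The functor $\bbH$ preserves limits and filtered colimits, so it also has a left adjoint $L$. In this section, we show that both $\bbH\dashv\bfH$ and $L\dashv\bbH$ are Quillen pairs. The main point is that $\bbH$ preserves fibrations, for which we need an Eckmann--Hilton argument.

For an $\omega$-category $Y$, let $\mathcal C_m(Y)$ be the category with the same objects as $Y$ whose hom sets are the sets $[D_m,Y(x,y)]$ of folk homotopy classes.

\begin{lemma}\label{lem:EH}
Every isomorphism in $\mathcal C_m(Y)$ is the class of a constant map.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $[\alpha]$ be an isomorphism. Its restriction along the source inclusion $D_{m-1}\to D_m$ is an isomorphism, and so is constant. After composing with a constant isomorphism, we may assume that $\alpha$ lies in $Z=Y(x,x)$ and that this restriction is the identity. The same then holds for the inverse $[\beta]$. By the homotopy extension property, we may choose $m$-cells $\alpha\colon1\to a$ and $\beta\colon1\to b$ of $Z$ whose source is the iterated identity $1$ of $\id_x$.

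Factor the object $\id_x\colon D_0\to Z$ as a trivial cofibration $D_0\to E$ followed by a fibration $E\to Z$. Then $E\to D_0$ is a trivial fibration, so all cells of $E$ of positive dimension are reversible. Write $*$ for the monoid structure of $Z$. The cells $\beta*\alpha$ and $\alpha*\beta$ are homotopic to the constant map at $\id_x$. They therefore lift to $E$, and so are reversible.

Consider the strict monoidal category whose objects are the $(m-1)$-cells of $Z$ parallel to $1$, and whose morphisms are the $m$-cells modulo reversible $(m+1)$-cells. In it, $\beta*\alpha=(\beta*a)\circ\alpha$ is invertible. So $\alpha$ is a split monomorphism, and by symmetry so is $\beta$. Then $\beta*a$ is both a split monomorphism and a split epimorphism, so $\alpha$ is invertible. Thus $\alpha$ is a reversible cell with source $1$. It lifts to $E$ by (F2), and hence is homotopic to a constant map.
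\end{proof}

\begin{prop}\label{prop:Hright}
The functor $\bbH\colon\nC\to\nF$ preserves fibrations and trivial fibrations.
\end{prop}

\begin{proof}
If $q$ is a trivial fibration, then $(\bbH q)^{\partial^k}$ is a coproduct of maps $\bbH q'$, where $q'$ is a $k$-fold iterated hom functor of $q$. Each $q'$ is a trivial fibration, and so is surjective on cells. By Remark~\ref{rmk:shift} and Lemma~\ref{lem:antimatroid}(ii), $\bbH q$ is a trivial fibration.

By Theorem~\ref{thm:induced}, it remains to show that $\Psi_T=\cv_T\bbH\colon\wC\to\wC$ preserves fibrations for every finite $T\subseteq\N$. We use induction on $\max T$, starting from $\Psi_\emptyset=\id$. By Remark~\ref{rmk:two} and (F3), we may assume that $1\notin T$.

By induction, $\Theta=\Psi_{T-1}$ is right Quillen. Its left adjoint sends $D_0$ to $L\square^{T-1}=D_m$, where $m$ is maximal with $\ang m\subseteq T-1$. By (F1), the objects of $\Theta Z$ modulo reversible $1$-cells thus form the set $[D_m,Z]$. By Remark~\ref{rmk:two}, $\Psi_TY$ has the same objects as $Y$ and has homs $\Theta(Y(x,y))$. The map $\square^T\to1$ induces a natural $\omega$-functor $\kappa\colon Y\to\Psi_TY$, which sends a $1$-cell to the corresponding constant map.

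Let $q\colon X\to Y$ be a fibration. The hom functors of $\Psi_Tq$ are fibrations, by (F2) and the induction hypothesis. By (F2), it remains to lift a reversible $1$-cell $h\colon qx\to y$ of $\Psi_TY$. Its class is an isomorphism in $\mathcal C_m(Y)$. By Lemma~\ref{lem:EH}, there is a reversible $2$-cell $\kappa c\Rightarrow h$ for some $1$-cell $c$ of $Y$. The cell $c$ is invertible in $\mathcal C_0(Y)$, and so it is reversible. Lift $c$ to a reversible $\tilde c\colon x\to x'$ in $X$, and then lift the $2$-cell to a reversible $2$-cell $\kappa\tilde c\Rightarrow\tilde h$. Then $\tilde h$ is a reversible lift of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The functor $\bbH$ is left Quillen since $\bfH=\cv_\emptyset$ is right Quillen, and it is right Quillen by Proposition~\ref{prop:Hright}. All objects are fibrant, so both $\bbH$ and $\bfH$ preserve weak equivalences. The derived unit of $\bbH\dashv\bfH$ is then the identity, and so $\bbH$ is homotopically fully faithful.

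Since $\bfH\bbH=\id$, the functor $\bbH$ reflects fibrations and weak equivalences. Since $L\bbH\cong\id$ and $L$ is left Quillen, it also reflects cofibrations. It thus preserves and reflects all three classes, so the folk model structure is both left- and right-induced along it.
\end{proof}

\end{document}
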